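\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TK}{T_{\mathrm K}}
\newcommand{\xs}{x^{\mathrm s}}
\newcommand{\xu}{x^{\mathrm u}}
\newcommand{\as}{a^{\mathrm s}}
\newcommand{\Vb}{\overline V}
\newcommand{\ls}{|\ln\sigma|}

\title{Sharp first-passage and residence-time distributions\\
for periodically forced bistable diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
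We determine the density of the time at which a periodically forced Brownian
particle leaves a potential well, including the prefactor of the escape rate.
After a transient, the formula holds pointwise, with a relative error of the
order of the noise intensity. This order is optimal. No non-degeneracy of the
most probable exit paths is assumed, and the result is uniform down to zero
forcing amplitude. The periodic modulation is the convolution of the
periodicised Gumbel profile with an explicit measure. We deduce the
residence-time distribution, and an Eyring--Kramers law which holds uniformly
for forcing periods ranging from order one to any scale below Kramers' time.
\end{abstract}

A Brownian particle in a periodically modulated double well changes wells at
random times which are partly locked to the modulation. This is the mechanism
behind stochastic resonance~\cite{BSV,GHJM}. Unless the modulation is very
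slow, the frozen potential does not describe these transitions. The particle
has to travel from a stable periodic orbit to an unstable one, and the basic
quantity is the time $\tau$ at which it first arrives there.

Day~\cite{Day92,Day94} discovered that the law of the arrival phase rotates
proportionally to $\ls$ as the noise intensity $\sigma$ decreases. Berglund and
Gentz~\cite{BG05} announced that the law of $\tau$ is an exponential modulated
by a universal function, a periodicised Gumbel density. Their statement
assumes non-degenerate optimal paths and a forcing amplitude of order one. It
concerns time windows of length $\Delta\geq\sqrt\sigma$, leaves the constant in
Kramers' time undetermined, and has a relative error $\cO(\sqrt\sigma)$, which
they expected to be $\cO(\sigma)$. They had treated a piecewise quadratic model
in~\cite{BG04}. Their later theorem for general planar elliptic
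diffusions~\cite{BG14} (see also~\cite{B16}) assumes a unique transversal
optimal path. It has errors $\cO(\Delta^\beta)+\cO(\delta|\ln\delta|)$, where
$\Delta$ and an auxiliary distance $\delta$ are fixed before $\sigma\to0$, and
it gives the mean exit time on the exponential scale only.

The prefactor has been computed by formal methods: for weak forcing by
Smelyanskiy, Dykman and Golding~\cite{SDG}, for moderate forcing by Lehmann,
Reimann and H\"anggi~\cite{LRH} and Maier and Stein~\cite{MS}, and across
these regimes by Dykman and Ryvkine~\cite{DR}. On the rigorous side,
Berglund~\cite{B21} proved an Eyring--Kramers law for exponentially long
forcing periods $T$, and suggested that $T\gg\sigma^{-2}$ should suffice.
Landim and Lee~\cite{LL} study reduced models for slowly varying potentials.
Nectoux~\cite{N26} recently proved an Eyring--Kramers law for autonomous
non-Gibbsian diffusions, under a hypothesis which excludes periodic orbits. We
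know of no rigorous prefactor for general potentials at finite forcing
frequency.

In this paper we prove a single formula which covers all these amplitudes, for
the one-dimensional equation considered in~\cite{BG05}. It gives the density
itself, with all constants identified and with the error $\cO(\sigma)$ expected
there, and it needs no assumption on the optimal paths. In integrated form it
remains valid uniformly as $T\to\infty$. The proofs are in the appendices.

\section*{Assumptions}

We study the equation
\begin{equation}\label{sde}
\mathrm{d}x_t=b(x_t,t)\dd t+\sigma\dd W_t,\qquad b=-V',
\end{equation}
where $W_t$ is a standard Wiener process. Primes denote derivatives in $x$, and
dots derivatives in time. The potential $V(x,t)$ is smooth and $T$-periodic in
$t$, with $V'(x,t)\operatorname{sgn}x\geq cx^2$ for large $|x|$. We assume that
for $\sigma=0$ there are exactly three periodic orbits
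$\xs(t)<\xu(t)<\tilde x^{\mathrm s}(t)$, all with non-zero Lyapunov exponent.
We set
\[
a(t)=b'(\xu(t),t),\quad \as(t)=b'(\xs(t),t),\quad
\lambda=\frac1T\int_0^Ta(t)\dd t,\quad \mu=-\frac1T\int_0^T\as(t)\dd t,
\]
so that $\lambda,\mu>0$. Our estimates are uniform in each of two regimes.
\begin{itemize}
\item[(B)] \emph{Bounded periods.} The potential depends smoothly on
parameters, possibly including $T$. They range over a compact set on which the
above assumptions hold, with a uniform growth condition.
\item[(S)] \emph{Slow forcing.} We have $V(x,t)=V_0(x,t/T)$, where $V_0$ has
period $1$ in its second argument and each $V_0(\cdot,y)$ has exactly three
critical points, all non-degenerate. The period is any $T\geq T_1$, where $T_1$
is a large constant independent of $\sigma$.
\end{itemize}
The standard example is
\begin{equation}\label{quartic}
V(x,t)=\tfrac14x^4-\tfrac12x^2-Ax\sin(\omega t),\qquad |A|<\sqrt{4/27}.
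\end{equation}
Here the lines $x=\pm1/\sqrt3$ are crossed outwards, and $b'$ has constant sign
in each of the three regions they delimit. Each region therefore contains
exactly one periodic orbit, and the assumptions hold for every $\omega>0$. The
value $A=0$ is allowed.

\section*{Results}

Let the particle start from $x_0<\xu(t_0)$ at time $t_0$. Let $\tau$ be the
first time at which $x_t=\xu(t)$, and let $p(t)$ be its density. We shall show
that the instantaneous escape rate is approximated by the $T$-periodic function
\begin{equation}\label{R}
R(t)=\frac{\dot\theta(t)}{\lambda}\,\frac{\sqrt{\lambda\mu}}{\pi T}
\int_{\cJ}Q_{\lambda T}\bigl(\theta(t)-\ls-\lambda\varphi_+(s)\bigr)
\sqrt{\dot\varphi_-(s)\dot\varphi_+(s)}\;\e^{-\Phi(s)/\sigma^2}\dd s .
\end{equation}
Its average over a period defines Kramers' time $\TK$:
\begin{equation}\label{TK}
\frac1{\TK}=\frac{\sqrt{\lambda\mu}}{\pi T}\int_{\cJ}
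\sqrt{\dot\varphi_-(s)\dot\varphi_+(s)}\;\e^{-\Phi(s)/\sigma^2}\dd s .
\end{equation}
The ingredients, none of which depends on $\sigma$, are as follows.
\begin{itemize}
\item $Q_\Lambda$ is the universal profile of~\cite{BG05}. It has period
$\Lambda$ and mean $1$:
\[
Q_\Lambda(y)=\Lambda\sum_{k\in\Z}g(y-k\Lambda),\qquad
g(y)=\exp\bigl\{-2y-\tfrac12\e^{-2y}\bigr\}.
\]
\item $\theta$ is the natural time of~\cite{BG05}, with a definite choice of
the additive constant:
\[
\theta(t)=\int_0^ta(r)\dd r-\tfrac12\ln v(t),\qquad
v(t)=\int_t^\infty\exp\Bigl\{-2\int_t^ra(r')\dd r'\Bigr\}\dd r .
\]
One has $\dot v=2av-1$ and $\dot\theta=1/(2v)$.
\item $\Phi(s)$ is the cost of an escape which passes a fixed section at time
$s$. It is the infimum of the action
$I(\gamma)=\frac12\int(\dot\gamma-b(\gamma,t))^2\dd t$ over paths
$\gamma\leq\xu$ which approach $\xs$ as $t\to-\infty$ and $\xu$ as
$t\to+\infty$, and satisfy $\gamma(s)=\xu(s)-\delta\sqrt{2v(s)}$. Here
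$\delta>0$ is a small constant. The minimum $\Vb$ of $\Phi$ is the
quasipotential barrier.
\item $\cJ=\{s\in[0,T):\Phi(s)<\Vb+c_0\}$, where $c_0>0$ is a small constant.
We shall prove that for $s\in\cJ$ the minimising path $\gamma_s$ is unique, and
that the functions of $s$ in~\eqref{R} are smooth.
\item $\varphi_-(s)$ and $\varphi_+(s)$ are the departure and arrival phases of
$\gamma_s$. With $q(t)=|\dot\gamma_s(t)-b(\gamma_s(t),t)|$, they are defined by
\begin{equation}\label{phases}
\e^{-\mu\varphi_-(s)}=\lim_{t\to-\infty}q(t)\,\e^{\int_0^t\as},\qquad
\e^{\lambda\varphi_+(s)}=\lim_{t\to+\infty}q(t)\,\e^{\int_0^ta}.
\end{equation}
Both have positive derivative on $\cJ$.
\end{itemize}
The constants $\delta$ and $c_0$ stay fixed, and no limit in them is needed.
Below, $\sigma$ is sufficiently small and $x_0\leq\xu(t_0)-\eta$ for a fixed
$\eta>0$. Error terms are uniform in $x_0$, $t_0$, $t$ and the parameters.

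\begin{theorem}\label{thm1}
In regime {\rm(B)} there are a constant $K$ and a number
$\kappa=[1+\cO(\sigma)]/\TK$, independent of $x_0$ and $t_0$, such that
\begin{equation}\label{main}
p(t)=R(t)\,\e^{-\kappa(t-t_0)}\,[1+\cO(\sigma)]
\end{equation}
for all $t\geq t_0+K\sigma^{-3}$. If $x_0\leq\xs(t_0)$, then~\eqref{main} holds
for all $t\geq t_0+K\ls$, and $p(t)=\cO(1/\TK)$ at earlier times.
\end{theorem}

\begin{theorem}\label{thm2}
In both regimes there is a constant $K$ such that, for all
$t\geq t_0+K\sigma^{-3}$,
\begin{equation}\label{L1}
\frac1T\int_t^{t+T}\Bigl|\frac{p(s)}{\fP\{\tau>s\}}-R(s)\Bigr|\dd s
=\frac{\cO(\sigma)}{\TK}.
\end{equation}
Let $\tau^*$ be the first time at which $x_t=\tilde x^{\mathrm s}(t)$. If
$T\leq\TK$, then
\begin{equation}\label{EK}
\E\,\tau=\TK\,[1+\cO(\sigma+T/\TK)],\qquad
\E\,\tau^*=2\TK\,[1+\cO(\sigma+T/\TK)].
\end{equation}
\end{theorem}

Residence times are understood as in~\cite{BG05}. Start the particle on
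$\tilde x^{\mathrm s}$, and let $\tau_1$ be its first passage at $\xu$.
Condition on the event that it then meets $\xs$ before $\tilde x^{\mathrm s}$,
and let $\tau_2$ be its first passage at $\xu$ after this meeting. Write
$\widetilde R$ and $\widetilde T_{\mathrm K}$ for~\eqref{R} and~\eqref{TK}
computed in the right-hand well.

\begin{corollary}\label{cor}
In regime {\rm(B)}, the density of $\tau_2-\tau_1$ satisfies, for
$t\geq\ls^3$,
\[
p_{\mathrm{rt}}(t)=\e^{-\kappa t}\,\frac{\widetilde T_{\mathrm K}}{T}
\int_0^T\widetilde R(s)R(s+t)\dd s\;[1+\cO(\sigma)].
\]
\end{corollary}

The proof matches two comparison arguments on a strip near the unstable orbit.
Between this strip and $\xu$, we bound the first-passage density by explicit
sub- and supersolutions of the backward equation. They are built on a version
of the tangent approximation for boundary crossings~\cite{Lerche}. In the well,
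we bound the distribution function of $x_t$ by error functions, using an ansatz
of the type employed at saddle points in~\cite{BLM} and Siegmund's dual
process~\cite{Sieg}. Each half of an optimal path is automatically a
non-degenerate minimiser, even if the whole path is not; this observation
underlies the regularity results of Day and Darden~\cite{DD}. The only
direction which can be degenerate is the phase $s$, and we leave the integral
over $s$ unevaluated.

\section*{Discussion}

\paragraph{Universality.}
Let $\Pi_\sigma$ be the image under $s\mapsto\lambda\varphi_+(s)$ of the
normalised weight in~\eqref{TK}, viewed as a probability measure on
$\R/\lambda T\Z$. Then
\[
R(t)=\frac{\dot\theta(t)}{\lambda\TK}\,
(Q_{\lambda T}*\Pi_\sigma)\bigl(\theta(t)-\ls\bigr).
\]
The modulation is thus always an average of translates of $Q_{\lambda T}$, in
line with the pictures of~\cite{Day94,DR}. In particular, the universal profile
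is the sharpest one possible in regime~(B). Up to $\cO(\sigma)$, no potential
produces higher peaks, deeper troughs or larger Fourier coefficients in the
time $\theta$.

\paragraph{Non-degenerate forcing.}
Fix the potential, and suppose that $\Phi$ attains its minimum at a single
point $s_*$ per period, with $\ddot\Phi(s_*)>0$. Laplace's method turns
\eqref{main} and~\eqref{TK} into
\begin{gather*}
p(t)=\frac{\dot\theta(t)}{\lambda\TK}\,
Q_{\lambda T}\bigl(\theta(t)-\ls-\lambda\varphi_+(s_*)\bigr)\,
\e^{-\kappa(t-t_0)}[1+\cO(\sigma)],\\
\TK=\frac T\sigma
\sqrt{\frac{\pi\ddot\Phi(s_*)}{2\lambda\mu\,\dot\varphi_-(s_*)\dot\varphi_+(s_*)}}
\;\e^{\Vb/\sigma^2}[1+\cO(\sigma^2)].
\end{gather*}
After the transient, this is the law announced in~\cite{BG05}, now for the
density itself, with the expected remainder and with its constants determined.
The order $\sigma^{-1}$ of the prefactor is the one predicted in~\cite{LRH}.

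\paragraph{Weak forcing.}
Consider~\eqref{quartic} with $\omega$ fixed. For $A=0$ we have $\lambda=1$,
$\mu=2$, $\dot\varphi_\pm=1$ and $\Phi=\frac12$, and the $\gamma_s$ are the
translates of $-(1+\e^{2t})^{-1/2}$. All these objects depend smoothly on $A$,
by the construction in the appendices. The first variation of the action gives
$\Phi(s)=\frac12-2A\int\dot\gamma_s\sin(\omega t)\dd t+\cO(A^2)$. The integral
is a sinusoid in $s$, of amplitude
$\pi^{-1/2}|\Gamma(1+\frac{\mathrm i\omega}2)\Gamma(\frac12-\frac{\mathrm i\omega}2)|
=(\pi\omega/\sinh\pi\omega)^{1/2}$. Hence, for $|A|\leq\sigma$,
\[
\frac1{\TK}=\frac{\sqrt2}{\pi}\,\e^{-1/(2\sigma^2)}\,
I_0\biggl(\frac{2A}{\sigma^2}\sqrt{\frac{\pi\omega}{\sinh\pi\omega}}\biggr)
\bigl[1+\cO(|A|+A^2/\sigma^2)\bigr],
\]
where $I_0$ is the modified Bessel function. This establishes the crossover at
$|A|\sim\sigma^2$ described in~\cite{SDG}, a range excluded
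in~\cite{BG05,BG14}.

\paragraph{Slow forcing.}
In regime~(S), let $X^{\mathrm s}(y)$ and $X^{\mathrm u}(y)$ be the left-hand
minimum and the saddle of $V_0(\cdot,y)$, and let $h(y)$ be the barrier height.
By~\eqref{adiab} below, for $T\geq\sigma^{-2}$,
\[
\frac1{\TK}=\frac1\pi\int_0^1
\sqrt{V_0''(X^{\mathrm s}(y),y)\,|V_0''(X^{\mathrm u}(y),y)|}\;
\e^{-2h(y)/\sigma^2}\dd y\;\Bigl[1+\cO\Bigl(\sigma+\frac1{\sigma^2T}\Bigr)\Bigr].
\]
Together with~\eqref{EK}, this gives the averaged Eyring--Kramers law
of~\cite{B21} in the whole range $\sigma^{-2}\ll T\ll\TK$ suggested there. The
model of~\cite{B21} has an additional noise in the forcing phase, included for
technical reasons, whereas our forcing is exactly periodic. For shorter
periods, \eqref{EK} remains valid with the full expression~\eqref{TK}.

\paragraph{Size of the remainder.}
If $V$ does not depend on time, then $R=1/\TK$ and
\[
\E\,\tau=\frac2{\sigma^2}\int_{x_0}^{\xu}\!\int_{-\infty}^y
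\e^{2[V(y)-V(x)]/\sigma^2}\dd x\dd y
=\TK\Bigl[1-\frac{V'''(\xu)}{3\sqrt\pi\,\lambda^{3/2}}\,\sigma+\cO(\sigma^2)\Bigr].
\]
The term of order $\sigma$ arises because the Laplace integral over $y$ is
one-sided. The errors $\cO(\sigma)$ in the theorems can therefore not be
improved in general.

\section*{Conclusion}

The escape rate over an oscillating barrier has the same structure as Kramers'
rate. Lyapunov exponents replace the curvatures, and the Arrhenius factor is
averaged over the phase, with a weight equal to the geometric mean of
$\dot\varphi_-$ and $\dot\varphi_+$. Each phase contributes one translate of
the universal profile. The weak, non-degenerate and adiabatic forcing laws are
three evaluations of this integral. We have not determined the shape of the
initial transient. The proof also uses the order of the real line, so it does
not cover the general planar diffusions of~\cite{BG14}.

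\appendix

\section{Normal form and rough estimates}

We replace $x$ by $(\xu(t)-x)/\sqrt{2v(t)}$ and $t$ by $\theta(t)$, and keep the
notation. Since $\dot v=2av-1$ and $\dot\theta=1/(2v)$, the new equation again
has the form~\eqref{sde}, with period $\Lambda=\lambda T$ and
\[
b(x,t)=x+\cO(x^2),\qquad \xu=0,\qquad \xs>0 .
\]
The action is unchanged, the section becomes $x=\delta$, and $q$ is multiplied
by $\sqrt{2v}$. The exponent $\mu$ becomes $\mu/\lambda$. The phases become
$\lambda\varphi_\pm$, up to an irrelevant constant in $\varphi_-$, provided we
now define $\e^{\varphi_+}=2^{-1/2}\lim_{t\to\infty}q(t)\e^t$. The rate per unit
of new time is
\begin{equation}\label{Rn}
R(t)=\frac{\sqrt\mu}{\pi}\int_{\cJ+\Lambda\Z}g\bigl(t-\ls-\varphi_+\bigr)
\sqrt{\dot\varphi_-\dot\varphi_+}\;\e^{-\Phi/\sigma^2}\dd s .
\end{equation}
As $\dot\theta$ is bounded above and below, it suffices to prove the results in
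these variables.

The letters $c,C,K$ denote positive constants, uniform in the regime
considered, which may change from line to line. We write
$\cL=\partial_s+b\,\partial_x+\frac{\sigma^2}2\partial_x^2$. In each regime, the
drifts and their time translates form a relatively compact set in
$C^\infty_{\mathrm{loc}}$. The limit points with $T\to\infty$ are the frozen
drifts. The following standard facts~\cite[Chapters 3 and 4]{FW} therefore hold
uniformly.
\begin{itemize}
\item[(F1)] On bounded time intervals and in bounded regions, the probability
that the solution is at distance more than $\eta$ from every path of action at
most $h$ with the same starting point is at most $\e^{-(h-o(1))/\sigma^2}$.
\item[(F2)] Given $h$ and a bounded region of $\{x>0\}$ at positive distance
from both orbits, there is a $t_*$ such that every path staying in that region
for a time $t_*$ has action greater than $h$.
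\item[(F3)] Given $\eta>0$, there are $t_*$ and $c$ such that, for all
$x_0\geq\eta$, the following event has probability at least
$1-\e^{-c/\sigma^2}$: $\tau>t_0+\sigma^{-4}$, and $|x_t-\xs(t)|\leq\eta$ for
$t_*\leq t-t_0\leq\sigma^{-4}$.
\end{itemize}
The event in (F3) occurs whenever the increments of $\sigma W$ over time spans
at most $2t_*$ stay small. Uniformity for large $x_0$ comes from the growth
condition.

Consider paths in $\{x\geq0\}$. Let $S_-(x,s)$ be the least action needed to
reach $(x,s)$ from $\xs$ at time $-\infty$. Let $S_+(x,s)$ be the least action
needed to go from $(x,s)$ to $0$ at time $+\infty$. Put $\Phi=S_-+S_+\geq\Vb$,
so that $\Phi(s)=\Phi(\delta,s)$. For every path $\gamma$ on $[s,t]$,
\begin{equation}\label{DP}
S_-(\gamma(t),t)-S_-(\gamma(s),s)\leq I(\gamma),\qquad
S_+(\gamma(s),s)-S_+(\gamma(t),t)\leq I(\gamma).
\end{equation}
Perturbing paths over one unit of time shows that $S_\pm$ are locally
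Lipschitz, uniformly. In regime~(B) they are also continuous in the parameters,
since by (F2) the infima are uniformly approximated by paths of bounded
duration. Motion along the orbits is free, so $S_-=\Vb$ on $x=0$ and $S_+=\Vb$
on $\xs$. The growth condition makes the sublevel sets of $S_-$ bounded in $x$.

The function $S_-(\cdot,s)$ is non-increasing on $[0,\xs(s)]$. Indeed, if
$x<y<\xs(s)$, a path from $\xs$ to $(x,s)$ meets the deterministic solution
through $(y,s)$, which tends to $0$ in the past. It can follow this solution
from there at no cost.

We write $F(y,s)=\fP\{x_{s\wedge\tau}\leq y\}$.

\begin{lemma}\label{rough}
Uniformly for $x_0\geq\xs(t_0)$, $0\leq y\leq\xs(s)$ and
$0\leq s-t_0\leq\sigma^{-4}$, we have
$F(y,s)\leq\e^{-(S_-(y,s)-o(1))/\sigma^2}$.
\end{lemma}

\begin{proof}
Solutions are ordered, so we may take $x_0=\xs(t_0)$. Fix $\eta>0$ and put
$h=S_-(y,s)-\eta\leq\Vb-\eta$. We may assume $h>\eta$. If
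$x_{s\wedge\tau}\leq y$, then $S_-(x_t,t)$ has reached the level $h$. Between
its first visit to $h$ and its last preceding visit to $\eta$, the solution lies
in a region of the type in (F2). Hence, on one of $\cO(\sigma^{-4})$ intervals
of length $t_*+1$, it either increases $S_-$ by $h-\eta$ or stays in that region
for a time $t_*$. By \eqref{DP}, (F1) and (F2), each such event has probability
at most $\e^{-(h-2\eta)/\sigma^2}$ for small $\sigma$.
\end{proof}

\section{The neighbourhood of the unstable orbit}

\paragraph{Extremals.}
The Euler--Lagrange equation of $I$ is
$\ddot\gamma=\partial_tb+bb'=\gamma+n(\gamma,t)$, with $n=\cO(\gamma^2)$. Along
a solution, $q=b-\dot\gamma$ satisfies $\dot q=-b'q$. Let $u=t-s\in(0,\infty]$.
Put $e_u(r)=\sinh((u-r)_+)/\sinh u$ and $e_\infty(r)=\e^{-r}$, so that
$0\leq e_u\leq e_\infty$. Consider
\begin{equation}\label{fix}
\gamma(r)=\psi\,e_u(r-s)+\int_r^\infty\sinh(r'-r)\,n(\gamma(r'),r')\dd r',
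\qquad r\geq s .
\end{equation}
For small $\psi$, the right-hand side is a contraction on a small ball for the
norm $\sup_r\e^{r-s}|\gamma(r)|$. The fixed point is smooth in $\psi$, with
derivatives bounded in this norm uniformly in $s$ and $u$. It is an extremal on
$[s,t]$, vanishes for $r\geq t$, and satisfies $\gamma(s)=\psi+\cO(\psi^2)$.

For small $x\geq0$ we can thus solve $\gamma(s)=x$ by $\psi=\Psi_u(x,s)$. Here
$\Psi_u(0,s)=0$, $\Psi_u'=1+\cO(x)$, and the higher $x$-derivatives are
uniformly bounded. For finite $u$, the extremal reaches $0$ with speed
$P=\Psi_u/\sinh u$. By the first-variation formulas, its action $S(x,s;t)$
satisfies
\begin{equation}\label{HJ}
S'=q(s),\qquad \partial_sS+bS'-\tfrac12S'^2=0,\qquad \partial_tS=-\tfrac12P^2 .
\end{equation}
We also set
\[
\beta_u=(\Psi_u')^{1/2}\exp\Bigl\{-\frac12\int_s^\infty[b'(\gamma(r),r)-1]\dd r\Bigr\}.
\]
Then $\beta_u=1+\cO(x)$, and its $x$-derivatives are uniformly bounded.

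Let $d$ be the difference between the solutions of~\eqref{fix} for $u$ and for
$\infty$, at the same $\psi$. Then
\[
|d(r)|\leq|\psi|\,|e_u-e_\infty|(r-s)+C|\psi|\,\e^{s-r}\|d\|_{L^1},\qquad
\|e_u-e_\infty\|_{L^1}\leq2\e^{-u}.
\]
Since $e_u(0)=e_\infty(0)$, both $\|d\|_{L^1}$ and $d(s)$ are $\cO(\e^{-u})$.
Differentiating~\eqref{fix} in $\psi$ gives the same bounds for
$\partial_\psi d$. Differentiating it in $r$ gives $\dot d(s)=\cO(\e^{-u})$ for
$u\geq1$. So for $u\geq1$, the functions $\Psi_u$, $\beta_u$ and $S'$ differ by
$\cO(\e^{-u})$ from their values at $u=\infty$.

The action at $u=\infty$ is $S_\infty=x^2+\cO(x^3)$. By the Hamilton--Jacobi
equation in~\eqref{HJ}, along any path in its domain,
\begin{equation}\label{calib}
\tfrac12(\dot\gamma-b)^2+\frac{\mathrm d}{\mathrm dr}S_\infty(\gamma(r),r)
=\tfrac12(\dot\gamma-b+S_\infty')^2\geq0 .
\end{equation}
A path which leaves this domain pays a fixed positive cost to return to $0$.
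Hence, if $\delta$ is small, $S_+=S_\infty$ for $x\leq3\delta$, and the unique
minimiser follows the vector field $b_+=b-S_+'=-x+\cO(x^2)$. The last identity
in~\eqref{HJ} now gives
\begin{equation}\label{Sdiff}
S-S_+=\frac12\int_u^\infty\frac{\Psi_{u'}^2}{\sinh^2u'}\dd u'
=\frac{x^2[1+\cO(x)]}{\e^{2u}-1}.
\end{equation}
For $u\geq1$, this integral also equals $\Psi_\infty^2\e^{-2u}+\cO(\e^{-3u})$.

Along the minimiser, $q(r)\sim2\Psi_\infty\e^{s-r}$ as $r\to\infty$. Its arrival
phase is therefore $\varphi_+(x,s)=s+\ln(\sqrt2\,\Psi_\infty)$. From
$\dot q=-b'q$ we get $\beta_\infty^2=2\Psi_\infty\Psi_\infty'/S_+'$, so that
\begin{equation}\label{kplus}
k_+:=\frac{\beta_\infty}{\sqrt\pi\,\Psi_\infty}
=\Bigl(\frac{2\varphi_+'}{\pi S_+'}\Bigr)^{1/2}.
\end{equation}

\paragraph{Bounds on the density.}
Let $\Sigma$ be the strip $\delta\leq x\leq2\delta$. Let $\chi(x)$ be smooth and
non-increasing, with $\chi=1$ for $x\leq\delta$ and $\chi=0$ for
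$x\geq2\delta$. For fixed $t$, put
\[
w(s)=\frac1{\cosh(t-s-\ls)},\qquad
H_0=\sigma k_+\chi'b_+\,g(t-\ls-\varphi_+)\,\e^{-S_+/\sigma^2}.
\]

\begin{lemma}\label{barrier}
There are functions $H_\pm(x,s)$, supported in $\Sigma$, such that
$|H_\pm-H_0|\leq C\sigma^2w\,\e^{-S_+/\sigma^2}$ and, for $x_0\geq2\delta$,
\[
\int_{t_0}^t\E\,H_-(x_{s\wedge\tau},s)\dd s\leq p(t)\leq
\int_{t_0}^t\E\,H_+(x_{s\wedge\tau},s)\dd s .
\]
Moreover, $p(t)\leq C/\sigma$ for all $x_0>0$ and $t\geq t_0+1$.
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate solution.} For $0\leq x\leq2\delta$ and $s<t$, let
\[
G=\frac\alpha\sigma\,\e^{-S/\sigma^2},\qquad
\alpha=P\sqrt{\frac{P'}{2\pi}}\,\exp\Bigl\{-\frac12\int_s^tb'(\gamma(r),r)\dd r\Bigr\}
=\frac{\Psi_u\beta_u}{\sqrt{2\pi\,\e^u\sinh^3u}} .
\]
Let $D=\partial_s+(b-S')\partial_x$ be the derivative along extremals. We have
$DP=0$, hence $D\ln P'=S''-b'$ and $D\ln\alpha=S''/2$. With~\eqref{HJ}, this
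gives for any smooth $f$
\[
\cL(Gf)=G\Bigl[\widehat\cL f+\frac{\sigma^2\alpha''}{2\alpha}f\Bigr],\qquad
\widehat\cL=D+\sigma^2\frac{\alpha'}\alpha\,\partial_x+\frac{\sigma^2}2\partial_x^2 .
\]
Note that $\alpha'/\alpha=P'/P+\cO(1)$ and $\alpha''/\alpha=\cO(1/x)$.

\emph{Step 2: sub- and supersolutions.} Put $\xi=P/\sigma$,
$\nu(u)=(\coth u-1)^{1/2}$, $y=\xi+\nu$, and
\[
\Omega=\ln\Bigl(1+\frac1y\Bigr)+\int_0^u\nu(u')\dd u',\qquad
B=\frac1{(1+y)\,\xi\nu\sinh^2u}.
\]
The function $\nu$ is integrable on $(0,\infty)$. We have
\[
\sigma^2\xi'^2=\frac{1+\cO(\delta)}{\sinh^2u},\qquad
\widehat\cL\xi=\frac{1+\cO(\delta)}{\xi\sinh^2u},\qquad
\widehat\cL\nu=\frac1{2\nu\sinh^2u}.
\]
The derivative of $\ln(1+1/y)$ is $-1/(y(1+y))$, and its second derivative is
at most $2/(y^2(1+y))$. Using $4/y\leq1/\xi+1/\nu$, we obtain for small $\delta$
\[
\widehat\cL\Omega\leq-\frac1{y(1+y)\sinh^2u}
\Bigl[\frac1{2\nu}+\frac{1-\cO(\delta)}\xi-\frac1y\Bigr]-\nu
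\leq-\frac B4-\nu .
\]
Since $y^2\geq4\xi\nu$, we also have $\sigma^2\Omega'^2\leq B$.

Next, $1/\sinh u=\nu\sqrt{2+\nu^2}$. If $\xi\leq\sqrt{2+\nu^2}$, then
$1+y\leq3\sqrt{2+\nu^2}$, and so $1/(\xi\sinh u)\leq3B$. Otherwise
$1/(\xi\sinh u)\leq\nu$. Therefore
\[
\Bigl|\frac{\sigma^2\alpha''}{2\alpha}\Bigr|\leq\frac{C\sigma}{\xi\sinh u}
\leq C\sigma(3B+\nu).
\]
The functions $G_\pm=G\e^{\pm K_0\sigma\Omega}$ thus satisfy
\[
\pm\frac{\cL G_\pm}{G_\pm}\leq
C\sigma(3B+\nu)-K_0\sigma\Bigl(\frac B4+\nu\Bigr)+\frac12K_0^2\sigma^2B\leq0,
\]
if $K_0$ is large and $\sigma$ is small.

\emph{Step 3: comparison.} Let $H_\pm=\cL(\chi G_\pm)-\chi\cL G_\pm$. For $s<t$,
the functions $G_\pm$ are smooth up to $x=0$ and vanish there. It\^o's formula
gives, for $t_0<s_1<t$,
\begin{equation}\label{ito}
\E\,(\chi G_+)(x_{s_1\wedge\tau},s_1)\leq(\chi G_+)(x_0,t_0)
+\int_{t_0}^{s_1}\E\,H_+(x_{s\wedge\tau},s)\dd s,
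\end{equation}
and the reverse inequality for $G_-$ and $H_-$.

The density $\rho(x,s)$ of the killed process is smooth up to $x=0$ for $s>t_0$.
It vanishes there, and $p(t)=\frac{\sigma^2}2\rho'(0,t)$. As $u\to0$ we have
$\Omega\to0$ uniformly, and by~\eqref{Sdiff},
\[
G=\frac{x[1+\cO(x+u)]}{\sigma\sqrt{2\pi u^3}}
\exp\Bigl\{-\frac{x^2[1+\cO(x+u)]}{2\sigma^2u}\Bigr\}.
\]
So the measures $x\chi G_\pm\dd x$ converge to a point mass $\sigma^2/2$ at the
origin, and the left-hand side of~\eqref{ito} tends to $p(t)$ as
$s_1\uparrow t$. This proves the two inequalities.

\emph{Step 4: approximation of $H_\pm$.} On $\Sigma$ we have
$H_\pm=G_\pm[\chi'(b-S')+\cO(\sigma^2)]$. Put $\varrho=\e^{-u}/\sigma$ and
$Y=\Psi_\infty^2\varrho^2$. Then $w\asymp\min(\varrho,1/\varrho)$ and
$g(t-\ls-\varphi_+)=2Y\e^{-Y}$. For $u\geq1$ we have
\[
\frac\alpha\sigma=2\sigma k_+Y[1+\cO(\sigma\varrho)],\qquad
\frac{S-S_+}{\sigma^2}=Y[1+\cO(\sigma\varrho)]\geq c\varrho^2,\qquad
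b-S'=b_++\cO(\sigma\varrho).
\]
Since $\xi\asymp\varrho$, we also have
$|G_\pm/G-1|\leq K_0\sigma\e^\Omega\leq C\sigma(1+1/\varrho)$. Hence
\[
|H_\pm-H_0|\,\e^{S_+/\sigma^2}\leq
C\sigma^2(\varrho+\varrho^5)\e^{-c\varrho^2}\leq C\sigma^2w .
\]
For $u\leq1$, both $H_\pm\e^{S_+/\sigma^2}$ and $H_0\e^{S_+/\sigma^2}$ are
$\cO(\e^{-c/\sigma^2})$ by~\eqref{Sdiff}, whereas $w\asymp\sigma$.

Finally, $\Omega\leq C+u$, so $G_+\leq C/\sigma$ for $u\geq1$. Since
$|H_+|\leq C\sigma w$, the last claim follows from~\eqref{ito}.
\end{proof}

\section{The distribution in the well}

Choose $c_1>0$ such that $S_+\geq2c_1$ on $\Sigma$. For $0<c_0<c_1$, define the
open set
\[
U=\{x\leq\xs,\ \Phi<\Vb+c_0,\ S_-<\Vb-c_1\}\cup\{x\geq\xs,\ S_-<c_0\}.
\]
It contains a band around $\xs$ and stays away from $x=0$. On $\Sigma$ it
coincides with $\{\Phi<\Vb+c_0\}$.

\begin{lemma}\label{regular}
If $c_0$ is small, the function $z=\operatorname{sgn}(x-\xs)\sqrt{2S_-}$ is
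smooth on $\overline U$, with uniformly bounded derivatives up to any fixed
order. It satisfies $z'\geq c$ and
\begin{equation}\label{eik}
\partial_sz+bz'+\tfrac12zz'^2=0 .
\end{equation}
The minimiser for $S_-$ at a point of $U$ is unique. It follows the field
$b_-=b+S_-'$, lies in $U$, and approaches $\xs$ exponentially fast in the past.
On $U\cap\Sigma$ we have $|\Phi'|\leq\delta/2$, and $\Phi'=\cO(1/T)$ in
regime~{\rm(S)}.
\end{lemma}

\begin{proof}
The orbit $(\xs,0)$ is hyperbolic for the Hamiltonian $bp+p^2/2$. Its local
unstable manifold is a graph $p=S_0'(x,s)$, where $S_0$ vanishes on $\xs$ and
solves $\partial_sS_0+bS_0'+\frac12S_0'^2=0$. On the orbit, $1/S_0''$ is the
positive periodic solution of $\dot f=2\as f+1$. In regime~(S), this manifold
and the local stable manifold of $(0,0)$ are smooth to any finite order in $x$,
the slow time and $1/T$, by Fenichel's theorem on normally hyperbolic slow
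manifolds~\cite{Fen}. The argument of~\eqref{calib} shows that $S_-=S_0$ near
$\xs$. This proves the assertions there.

Now let $x<\xs(s)$ and $S_-(x,s)\leq\Vb-c_1/2$. By dynamic programming,
\begin{equation}\label{bolza}
S_-(x,s)=\min\bigl\{S_-(\gamma(s-t_*),s-t_*)+I(\gamma)\bigr\},
\end{equation}
where the minimum is over paths on $[s-t_*,s]$ ending at $x$. Along a minimiser
$S_-$ is non-decreasing, so the minimiser stays away from $0$. By (F2) we can
fix $t_*$ so large that it must start in the region where $S_-=S_0$. It is then
one of the extremals $\gamma_y$ with initial position $y$ and initial velocity
$b+S_0'$. Suppose that the minimiser is unique and that
$\partial_y\gamma_y(s)\neq0$ there. Minimisers for nearby endpoints and
parameters are then close to it, by compactness. So $S_-$ is smooth near
$(x,s)$, by the implicit function theorem. We verify these two conditions in
each regime.

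\emph{Regime} (B). Suppose that $\Phi(x,s)=\Vb$. Extend any minimiser
of~\eqref{bolza} by one fixed short initial piece of a minimiser for
$S_+(x,s)$. Since $\Phi\geq\Vb$ at the new endpoint, the extended path is again
a minimiser for $S_-$. It therefore solves the Euler--Lagrange equation across
time $s$. This determines its velocity at $s$, which proves uniqueness.

Suppose that the Jacobi field $\partial_y\gamma_y$ vanished at time $s$. Its
extension by zero would then annihilate the non-negative second variation of
the extended problem. It would thus minimise that quadratic form, solve the
Jacobi equation throughout, and vanish identically. This is impossible, as its
initial value is $1$.

Hence $S_-$ is smooth near the set $\{x\leq\xs,\ \Phi=\Vb,\ S_-\leq\Vb-c_1\}$,
which is compact modulo the period, jointly with the parameters. Where it meets
$\Sigma$, we have $\Phi'=0$. Taking $c_0$ small gives smoothness on
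$\overline U$ and the bound on $\Phi'$.

\emph{Regime} (S). For a frozen drift, the unstable manifold is $p=-2b$, and
$y\mapsto\gamma_y(s)$ is the time-$t_*$ map of $\dot x=-b$. Its derivative is
bounded below. The true map is $\cO(1/T)$-close to it in $C^k$, so both
conditions hold uniformly for $T\geq T_1$. The same comparison gives
$S_-'=-2b+\cO(1/T)$ and $S_+'=2b+\cO(1/T)$, whence $\Phi'=\cO(1/T)$.

In both regimes, \eqref{eik} is the Hamilton--Jacobi equation for $S_-$.
By~\eqref{DP}, both $S_-$ and $\Phi$ are non-decreasing along minimisers, which
therefore lie in $U$. Finally, $q=-S_-'$ obeys $\dot q=-b'q$ along them, so the
bound $z'\geq c$ propagates from the neighbourhood of $\xs$.
\end{proof}

Write $D_\pm=\partial_s+b_\pm\partial_x$, and let $\gamma$ be the minimiser
ending at $(x,s)\in U$. Define
\[
z_1(x,s)=\frac12\int_{-\infty}^sz''(\gamma(r),r)
\exp\Bigl\{-\frac12\int_r^sz'(\gamma(r'),r')^2\dd r'\Bigr\}\dd r .
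\]
It solves $D_-z_1+\frac12z'^2z_1=\frac12z''$. It is bounded together with its
derivatives, because the $x$-derivatives of $\gamma(r)$ decay exponentially as
$r\to-\infty$.

For $x<\xs$, the departure phase of $\gamma$ is given by
\begin{equation}\label{phim}
\e^{-\mu\varphi_-}=-S_-'\exp\Bigl\{\int_0^s\as(r)\dd r
+\int_{-\infty}^s[b'(\gamma(r),r)-\as(r)]\dd r\Bigr\}.
\end{equation}
So $\mu\varphi_-'|S_-'|$ extends continuously to $\xs$, with value
$S_-''=z'^2$. Since $D_-\varphi_-=0$ and $D_-S_-'=-b'S_-'$, it solves
$D_-f=-(2b'+S_-'')f$. The function $z'^2\e^{-2zz_1}$ solves the same equation,
because $D_-\ln z'=-b'-z'^2/2$ and $D_-(zz_1)=zz''/2$. The ratio of the two
functions is constant along $\gamma$ and tends to $1$ in the past, so they are
equal. In particular $\varphi_-'\geq c$ on $U\cap\Sigma$, and
\begin{equation}\label{kminus}
k_-:=\frac{\e^{-zz_1}}{\sqrt{2\pi}\,|z|}
=\Bigl(\frac{\mu\varphi_-'}{2\pi|S_-'|}\Bigr)^{1/2}.
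\end{equation}

We record a consequence for regime~(S). By Fenichel's theorem and the proof
above, all terms in~\eqref{phim} other than $\int_0^s\as$ have $s$-derivative
$\cO(1/T)$. The same holds in the analogous formula for $\varphi_+$. Integrating
$S_\pm'=\pm2b+\cO(1/T)$ and returning to the original variables, we get on $\cJ$
\begin{equation}\label{adiab}
\Phi(s)=2h(s/T)+\cO(1/T),\qquad \lambda\dot\varphi_+=a+\cO(1/T),\qquad
\mu\dot\varphi_-=-\as+\cO(1/T).
\end{equation}
Outside $\cJ$, the extremals $\gamma_y$ still serve as test paths, and give
$2h(s/T)\geq\Vb+c_0-\cO(1/T)$.

We return to the normalised variables. Let $\vartheta$ be smooth and
non-increasing, equal to $1$ below $\Vb+c_0/3$ and to $0$ above $\Vb+2c_0/3$.
Put $\cE=\vartheta(\Phi)\e^{-\Phi/\sigma^2}$ and
$\varepsilon=\e^{-(\Vb+c)/\sigma^2}$, where $c>0$ may be decreased as needed.

\begin{lemma}\label{tail}
Let $0\leq s-t_0\leq\sigma^{-4}$.
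\begin{itemize}
\item[\rm(a)] If $x_0\geq\xs(t_0)$, then
$F\e^{-S_+/\sigma^2}=\sigma k_-\cE f+\cO(\varepsilon)$ on $\Sigma$, where
$0\leq f\leq4$, and $f=1+\cO(\sigma^2)$ for $s-t_0\geq K\ls$.
\item[\rm(b)] If $x_0\geq\eta$ and $s-t_0\geq K\ls$, then
$F(\xs(s),s)=\frac12+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating the Fokker--Planck equation over $(y,\infty)$ shows that
$\mathcal DF=0$, where
$\mathcal D=\partial_s+b\,\partial_x-\frac{\sigma^2}2\partial_x^2$. Let $\cN$ be
the standard normal distribution function, and put
\[
F_\pm=\cN\Bigl(\frac{z+\sigma^2z_1\pm m(s)}\sigma\Bigr),\qquad
m(s)=C_1\sigma^4+C_2\e^{-c(s-t_1)} .
\]
By~\eqref{eik} and the equation for $z_1$,
\[
\mathcal DF_\pm=\frac1\sigma\,\cN'\Bigl(\frac{z+\sigma^2z_1\pm m}\sigma\Bigr)
\Bigl[\cO(\sigma^4)\pm\bigl(\dot m+\tfrac12(z'+\sigma^2z_1')^2m\bigr)\Bigr],
\]
where the term $\cO(\sigma^4)$ does not involve $m$. For $C_1$ large and $c$
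small, we get $\pm\mathcal DF_\pm\geq0$ in $U$, for any $C_2\geq0$.

Take $t_1=t_0+t_*$ from (F3), so that $F\geq1-\sigma^2$ on the edge $x>\xs$ of
$U$ for $s\geq t_1$. If $C_2$ is large, the inequalities
\begin{equation}\label{sandwich}
(1-\sigma^2)F_--\e^{-2\Vb/\sigma^2}\leq F\leq(1+\sigma^2)F_+
\end{equation}
hold on that edge and at time $t_1$. The rest of the boundary of $U$ consists
of a part $\Gamma_1$ where $S_-=\Vb-c_1$ and a part $\Gamma_2$ where
$\Phi=\Vb+c_0$. On these parts, $F$ and $F_-$ are at most
$\e^{-(S_--o(1))/\sigma^2}$, by Lemma~\ref{rough} and the Gaussian tail bound.

Fix $(y,s)\in U\cap\Sigma$ with $s>t_1$. Let
$\mathrm dy_r=-b(y_r,s-r)\dd r+\sigma\dd W_r$ with $y_0=y$, and stop
$X_r=(y_r,s-r)$ at its exit time $\zeta$ from $U\cap\{s>t_1\}$. Along $X$, the
functions $F$, $F_+$ and $F_-$ give a bounded martingale, supermartingale and
submartingale respectively. So~\eqref{sandwich} holds at $(y,s)$ up to an
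additive error $\e^{o(1)/\sigma^2}(E_1+E_2)$, where
\[
E_i=\E\bigl[\e^{-S_-(X_\zeta)/\sigma^2};\,X_\zeta\in\Gamma_i\bigr].
\]
We claim that $E_i\e^{-S_+(y,s)/\sigma^2}\leq\varepsilon$. For $i=1$ this
follows from $S_+\geq2c_1$.

For $i=2$, note that $S_-\geq2c_2$ on $\Gamma_2$ for some $c_2\in(0,c_0)$,
because $\Phi=\Vb$ on $\xs$. Choose a band around $\xs$ in which
$S_+\geq\Vb-c_2$. Let $\zeta'$ be the minimum of $\zeta$ and the entrance time
into this band. On the event $X_\zeta\in\Gamma_2$, whether or not
$\zeta'=\zeta$, we have
\[
S_-(X_\zeta)\geq\Vb+c_2-S_+(X_{\zeta'}).
\]
The rate function of $y_r$ is the action $I$ of the time-reversed path. By (F1)
and (F2), $\fP\{\zeta'>t_*\}\leq\e^{-\sup_US_+/\sigma^2}$ for $t_*$ large. On
$[0,t_*]$, \eqref{DP} and (F1) show that an increase of $S_+(X_r)$ by $h$ has
probability at most $\e^{-(h-o(1))/\sigma^2}$. Thus
$\E\,\e^{S_+(X_{\zeta'})/\sigma^2}\leq\e^{(S_+(y,s)+o(1))/\sigma^2}$, and the
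claim follows.

For $s-t_0\geq K\ls$ we have $m=\cO(\sigma^4)$. The Gaussian tail expansion then
gives $F_\pm=\sigma k_-\e^{-S_-/\sigma^2}[1+\cO(\sigma^2)]$ on $U\cap\Sigma$.
For earlier times, repeat the upper comparison from time $t_0$, with $3F_+$ and
$C_2=0$. This is possible because $F(\cdot,t_0)\leq1_{\{z\geq0\}}\leq3F_+$.
Wherever $\vartheta(\Phi)\neq1$, both sides of~(a) are $\cO(\varepsilon)$ by
Lemma~\ref{rough}. This proves~(a).

For (b), compare $F$ with $F_\pm$ in a narrow band around $\xs$. By (F3), we
have $F_--o(1)\leq F\leq F_++o(1)$ on its edges for $s\geq t_1$. The same holds
at time $t_1$, and hence inside the band by the maximum principle. On $\xs$,
both $F_\pm$ equal $\frac12+o(1)$ once $m=\cO(\sigma^4)$.
\end{proof}

\section{Matching}

For fixed $t$, put $Z_x=\int_\R\cE(x,s)w(s)\dd s$ and $Z(t)=Z_\delta$. On
$U\cap\Sigma$, the fields $b_+$, $b_-=b_++\Phi'$ and $\bar b=\frac12(b_++b_-)$
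are negative and bounded away from $0$. In particular,
$\dot\varphi_\pm=|b_\pm|\varphi_\pm'\asymp1$. Adding the Hamilton--Jacobi
equations for $S_-$ and $S_+$ gives
\begin{equation}\label{conserv}
\partial_s\Phi+\bar b\,\Phi'=0 .
\end{equation}
Thus $|\partial_s\Phi|\leq C/\Lambda$ on $U\cap\Sigma$, and
$1/\TK\geq c\sigma^2\e^{-\Vb/\sigma^2}$. It follows that in both regimes
\begin{equation}\label{sizes}
\varepsilon=\cO(\sigma/\TK),\qquad
\frac1\Lambda\int_0^\Lambda Z(t)\dd t=\cO(1/\TK),\qquad
R(t)+Z(t)=\cO(\e^{-\Vb/\sigma^2}).
\end{equation}
In regime~(B), $Q_\Lambda$ is bounded above and below, so that
$R(t)\asymp Z(t)\asymp1/\TK$.

\begin{lemma}\label{match}
Let $x_0\geq\xs(t_0)$. Then $p(t)=R(t)+\cO(\sigma Z(t)+\varepsilon)$ for
$\sigma^{-3}\leq t-t_0\leq\sigma^{-4}$. In regime~{\rm(B)}, this holds for
$K\ls\leq t-t_0\leq\sigma^{-4}$, and $p(t)=\cO(1/\TK)$ at earlier times.
\end{lemma}

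\begin{proof}
Let $f$ be smooth on $U\cap\Sigma$, with $f$ and its first derivatives of order
$w$. By~\eqref{conserv} and an integration by parts,
\begin{equation}\label{flux}
\frac{\mathrm d}{\mathrm dx}\int_\R\bar bf\cE\dd s
=\int_\R\bigl[\partial_sf+(\bar bf)'\bigr]\cE\dd s .
\end{equation}
Taking $f=w$ and using Gronwall's lemma, we get $Z_x\asymp Z(t)$ for
$\delta\leq x\leq2\delta$.

The function $\overline\cE=\int_\Phi^\infty\vartheta(y)\e^{-y/\sigma^2}\dd y$
satisfies $0\leq\overline\cE\leq\sigma^2\cE$ and
$\partial_s\overline\cE=-\cE\,\partial_s\Phi$. Hence
\[
\int_\R(\partial_s\Phi)^2\cE w\dd s
=\int_\R\partial_s(w\,\partial_s\Phi)\,\overline\cE\dd s\leq C\sigma^2Z(t).
\]
By~\eqref{conserv} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\int_\R|\Phi'|\,\cE w\dd s\leq C\sigma Z(t).
\end{equation}
This bound takes the place of a non-degeneracy assumption.

We now apply Lemma~\ref{barrier}. Integration by parts in $x$ gives
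\begin{gather*}
\E\bigl[(1_\Sigma\e^{-S_+/\sigma^2})(x_{s\wedge\tau},s)\bigr]
\leq(F\e^{-S_+/\sigma^2})(2\delta,s)
+\frac C{\sigma^2}\int_\delta^{2\delta}F\e^{-S_+/\sigma^2}\dd x,\\
\E\,H_0(x_{s\wedge\tau},s)=\int_\delta^{2\delta}F\e^{-S_+/\sigma^2}
\Bigl[\frac1\sigma\,k_+S_+'\chi'b_+\,g(t-\ls-\varphi_+)+\cO(\sigma w)\Bigr]\dd x .
\end{gather*}
By the first line and Lemma~\ref{tail}(a), replacing $H_\pm$ by $H_0$ changes
the bounds on $p(t)$ by $\cO(\sigma Z(t)+\varepsilon)$. The second line then
shows that $p(t)=\cO(Z(t)+\varepsilon)$ for all $t\leq t_0+\sigma^{-4}$.

Let $K_1$ be the constant $K$ of Lemma~\ref{tail}. The times $s<t_0+K_1\ls$
contribute at most $C\sup_x\int_{-\infty}^{t_0+K_1\ls}\cE w\dd s$. This is
$\cO(\varepsilon)$ if $t-t_0\geq\sigma^{-3}$. In regime~(B), the integral of
$\cE$ over any period is $\cO(Z(t))$, so the contribution is $\cO(\sigma Z(t))$
as soon as $t-t_0\geq(K_1+2)\ls$. For $s>t$ we have
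$g(t-\ls-\varphi_+)\leq\sigma w$. We may therefore use the sharp form of
Lemma~\ref{tail}(a) and integrate over all $s\in\R$.

By~\eqref{kplus} and~\eqref{kminus},
\[
k_-k_+S_+'|b_+|
=\frac{\sqrt\mu}\pi\sqrt{\varphi_-'\varphi_+'}\,\sqrt{\frac{S_+'}{|S_-'|}}\;|b_+|
=\frac{\sqrt\mu}\pi\sqrt{\varphi_-'\varphi_+'}\;|\bar b|\,[1+\cO(|\Phi'|)].
\]
Put $f=\sqrt{\varphi_-'\varphi_+'}\,g(t-\ls-\varphi_+)$ and
$J(x)=\int_\R|\bar b|f\cE\dd s$. Using~\eqref{small}, we obtain
\[
p(t)=\frac{\sqrt\mu}\pi\int_\delta^{2\delta}(-\chi'(x))\,J(x)\dd x
+\cO(\sigma Z(t)+\varepsilon).
\]
From $D_\pm\varphi_\pm=0$ we get $D_\pm\ln\varphi_\pm'=-b_\pm'$. Since
$\bar b-b_\pm=\pm\Phi'/2$, this yields
$\partial_sf+(\bar bf)'=\cO(|\Phi'|w)$. By~\eqref{flux} and~\eqref{small},
$J(x)=J(\delta)+\cO(\sigma Z(t))$. Finally,
\[
|\bar b|\sqrt{\varphi_-'\varphi_+'}
=\sqrt{\dot\varphi_-\dot\varphi_+}\,[1+\cO(|\Phi'|)],
\]
and removing the cutoff $\vartheta$ on $\cJ+\Lambda\Z$ costs $\cO(\varepsilon)$.
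As $\int(-\chi')\dd x=1$, comparison with~\eqref{Rn} finishes the proof.
\end{proof}

\section{Long times}

We first estimate how the particle leaves the barrier. For $|x|\leq\delta$ we
have $xb\geq x^2/2$. Writing now $\xi=x/\sigma$, direct computation gives
\[
\cL\ln(1+\xi^2)\geq\frac12,\qquad
\cL\Bigl[\frac{-1}{\sqrt{2+\xi^2}}\Bigr]\geq\frac{1+\xi^4/2}{(2+\xi^2)^{5/2}},
\qquad|\cL\operatorname{erf}(\xi)|\leq C\sigma\xi^2\e^{-\xi^2}.
\]
By the first inequality, the exit time from $(-\delta,\delta)$ has mean
$\cO(\ls)$. By the other two, the expectation of $\operatorname{erf}(\xi)$
changes by $\cO(\sigma)$ up to that time. Starting from $0$, each endpoint is
therefore reached first with probability $\frac12+\cO(\sigma)$.

By Lemma~\ref{tail}(b), a solution starting at $x\geq\delta$ meets $\xs$ within
a time $K\ls$ with probability at least $1/3$. Let $\zeta$ be the first meeting
time with $\xs$. The Markov property gives
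\begin{equation}\label{return}
\sup_{x>0}\fP_{x,s}\{\zeta\wedge\tau>s+u\}\leq2\e^{-cu/\ls}.
\end{equation}
The same arguments apply to the other well. So the time which a solution
starting from $0$ needs to meet one of the two stable orbits obeys the same
bound. By (F3), each of them is met first with probability
$\frac12+\cO(\sigma)$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $L=\sigma^{-3}$, $\varepsilon_1=\exp\{-\sigma^{-5/2}\}$ and
$N(t)=\fP\{\tau>t\}$. For $t\geq t_0+2L$, let $\mathcal A$ be the event that the
solution meets $\xs$ during $[t-2L,t-L]$ before being killed. Apply the strong
Markov property at the first such meeting, or at $t-L$ if there is none. On
$\mathcal A$ we use Lemma~\ref{match} and (F3). Off $\mathcal A$ we
use~\eqref{return} and the bound $C/\sigma$ of Lemma~\ref{barrier}. This gives
\begin{equation}\label{renew}
\begin{split}
p(t)&=\fP(\mathcal A)\,[R(t)+\cO(\sigma Z(t)+\varepsilon)]
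+\cO(\varepsilon_1N(t-2L)),\\
N(t)&=\fP(\mathcal A)\,[1+\cO(\e^{-c/\sigma^2})]+\cO(\varepsilon_1N(t-2L)).
\end{split}
\end{equation}
In particular, $p(t)\leq\e^{-c/\sigma^2}N(t-2L)$.

We claim that
\begin{equation}\label{doubling}
N(t-2L)<2N(t)\qquad\text{for all }t\geq t_0+2L .
\end{equation}
By (F3), this holds for $t\leq t_0+4L$. At a first time $t$ of failure, we would
have $p\leq2\e^{-c/\sigma^2}N$ on $[t-2L,t]$. This gives
$N(t-2L)/N(t)\leq\exp\{4L\e^{-c/\sigma^2}\}<2$, a contradiction.

From~\eqref{renew} and~\eqref{doubling} we obtain
\begin{equation}\label{hazard}
\frac{p(t)}{N(t)}=R(t)+\cO(\sigma Z(t)+\varepsilon),\qquad t\geq t_0+2L .
\end{equation}
With~\eqref{sizes}, this proves~\eqref{L1}. Integrating~\eqref{hazard} gives,
for $u\geq0$,
\[
N(t_0+2L+u)=[1+\cO(\e^{-c/\sigma^2})]
\exp\bigl\{-[1+\cO(\sigma)]\,[u+\cO(\Lambda)]/\TK\bigr\}.
\]
Integration over $u$ yields the formula for $\E\,\tau$.

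For $\tau^*$, divide the trajectory into attempts. Each consists of a passage to
$0$, followed by a passage to one of the stable orbits. Given the past, an
attempt has mean duration $\TK[1+\cO(\sigma+\Lambda/\TK)]$, and it ends in the
other well with probability $\frac12+\cO(\sigma)$. The mean number of attempts
is thus $2+\cO(\sigma)$. Summing the conditional mean durations gives the
formula for $\E\,\tau^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In regime~(B), \eqref{hazard} reads $p(t)=R(t)N(t)[1+\cO(\sigma)]$. In view of
Lemma~\ref{match}, it remains to find $\kappa$ such that
$N(t)=\e^{-\kappa(t-t_0)}[1+\cO(\e^{-c/\sigma^2})]$. We may assume that
$\eta<\frac12\min\xs$.

The survival probability $\fP_{x,s}\{\tau>t\}$ is non-decreasing in $x$. Let
$N_*(s,t)$ be its supremum over $x$. For fixed $t$, put
$d(s)=N_*(s,t)-\fP_{\eta,s}\{\tau>t\}$. Let $\ell$ be a sufficiently large
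multiple of $\Lambda$, of order $\ls$. By (F3) and Lemma~\ref{tail}(b), a
solution starting at time $s$ from any $x\geq\eta$ lies at time $s+\ell$ in each
of $[\eta,\xs]$ and $[\xs,\infty)$ with probability at least $1/3$. It is killed
or elsewhere with probability at most $\e^{-c/\sigma^2}$.

Write $f(x)=\fP_{x,s+\ell}\{\tau>t\}$, for $s+\ell\leq t$. Monotonicity gives
\[
N_*(s,t)\leq\tfrac13f(\xs)+\tfrac23N_*(s+\ell,t),\qquad
\fP_{\eta,s}\{\tau>t\}\geq\tfrac13f(\xs)+\bigl(\tfrac23-\e^{-c/\sigma^2}\bigr)f(\eta).
\]
Hence $d(s)\leq\frac23d(s+\ell)+\e^{-c/\sigma^2}N_*(s+\ell,t)$. If $t-s<\ell$,
then $d(s)\leq\e^{-c/\sigma^2}N_*(s,t)$ by (F3). By periodicity
and~\eqref{doubling},
\[
N_*(s+j\ell,t)=N_*(s,t-j\ell)\leq2^{1+j\ell/(2L)}N_*(s,t).
\]
Since $\ell/L\to0$, iteration gives $d(s)\leq C\e^{-c/\sigma^2}N_*(s,t)$. All
starting points $x\geq\eta$ thus have the same survival probability, up to a
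factor $1+\cO(\e^{-c/\sigma^2})$, uniformly in $t$.

Next, a solution starting above $\xs$ and conditioned on $\tau>t$ satisfies
$x_t\geq\eta$ with probability $1-\cO(\e^{-c/\sigma^2})$. For $t\leq t_0+2L$
this follows from Lemma~\ref{rough}. For later times it follows from the same
lemma, the decomposition used in~\eqref{renew}, and~\eqref{doubling}. By the
Markov property, $n_j=N_*(t_0,t_0+j\Lambda)$ therefore satisfies
\[
(1-C\e^{-c/\sigma^2})\,n_in_j\leq n_{i+j}\leq n_in_j .
\]
Fekete's lemma, applied to both inequalities, gives
$n_j=\e^{-\kappa j\Lambda}[1+\cO(\e^{-c/\sigma^2})]$ uniformly in $j$, where
$\kappa=-\lim_j(j\Lambda)^{-1}\ln n_j$. This limit does not depend on $t_0$, by
periodicity and because $N_*(s,t)$ is non-decreasing in $s$.

Within one period, $N$ changes by a factor $1+\cO(\e^{-c/\sigma^2})$, so the
estimate extends to all $t$. Averaging~\eqref{hazard} over many periods shows
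that $\kappa=[1+\cO(\sigma)]/\TK$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the original variables. Apply Theorem~\ref{thm1} to the right-hand well
and sum over periods. The transient contributes
$\cO(\ls/\widetilde T_{\mathrm K})$, so $\tau_1$ modulo $T$ has density
$T^{-1}\widetilde T_{\mathrm K}\widetilde R(s)[1+\cO(\sigma)]$. Given
$\tau_1=s$, the conditioning event has probability $\frac12+\cO(\sigma)$. The
conditioning therefore does not change this estimate.

Let $\zeta$ be the subsequent meeting time with $\xs$. By the remark
after~\eqref{return}, $\zeta-s$ has an exponential tail on the scale $\ls$.
Given $\zeta\leq s+t/2$, Theorem~\ref{thm1} shows that the density of $\tau_2$
at $s+t$ is $R(s+t)\e^{-\kappa t}\e^{\kappa(\zeta-s)}[1+\cO(\sigma)]$. For
larger $\zeta$, it is at most a constant times this expression. For
$t\geq\ls^3$ we have
\[
\E\bigl[\e^{\kappa(\zeta-s)};\,\zeta\leq s+t/2\bigr]=1+\cO(\sigma),\qquad
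\E\bigl[\e^{\kappa(\zeta-s)};\,\zeta>s+t/2\bigr]=\cO(\sigma).
\]
Integrating over the phase $s$ gives the result.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BSV} R. Benzi, A. Sutera and A. Vulpiani, \emph{The mechanism of
stochastic resonance}, J. Phys. A \textbf{14} (1981) L453.

\bibitem{GHJM} L. Gammaitoni, P. H\"anggi, P. Jung and F. Marchesoni,
\emph{Stochastic resonance}, Rev. Mod. Phys. \textbf{70} (1998) 223.

\bibitem{Day92} M. V. Day, \emph{Conditional exits for small noise diffusions
with characteristic boundary}, Ann. Probab. \textbf{20} (1992) 1385.

\bibitem{Day94} M. V. Day, \emph{Cycling and skewing of exit measures for planar
systems}, Stochastics Stochastics Rep. \textbf{48} (1994) 227.

\bibitem{BG05} N. Berglund and B. Gentz, \emph{Universality of residence-time
distributions in non-adiabatic stochastic resonance}, Europhys. Lett.
\textbf{70} (2005) 1; arXiv:cond-mat/0408321.

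\bibitem{BG04} N. Berglund and B. Gentz, \emph{On the noise-induced passage
through an unstable periodic orbit I: Two-level model}, J. Stat. Phys.
\textbf{114} (2004) 1577.

\bibitem{BG14} N. Berglund and B. Gentz, \emph{On the noise-induced passage
through an unstable periodic orbit II: General case}, SIAM J. Math. Anal.
\textbf{46} (2014) 310; arXiv:1208.2557.

\bibitem{B16} N. Berglund, \emph{Noise-induced phase slips, log-periodic
oscillations, and the Gumbel distribution}, Markov Process. Related Fields
\textbf{22} (2016) 467; arXiv:1403.7393.

\bibitem{SDG} V. N. Smelyanskiy, M. I. Dykman and B. Golding, \emph{Time
oscillations of escape rates in periodically driven systems}, Phys. Rev. Lett.
\textbf{82} (1999) 3193.

\bibitem{LRH} J. Lehmann, P. Reimann and P. H\"anggi, \emph{Surmounting
oscillating barriers: Path-integral approach for weak noise}, Phys. Rev. E
\textbf{62} (2000) 6282.

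\bibitem{MS} R. S. Maier and D. L. Stein, \emph{Noise-activated escape from a
sloshing potential well}, Phys. Rev. Lett. \textbf{86} (2001) 3942.

\bibitem{DR} M. I. Dykman and D. Ryvkine, \emph{Activated escape of periodically
modulated systems}, Phys. Rev. Lett. \textbf{94} (2005) 070602.

\bibitem{B21} N. Berglund, \emph{An Eyring--Kramers law for slowly oscillating
bistable diffusions}, Probab. Math. Phys. \textbf{2} (2021) 685;
arXiv:2007.08443.

\bibitem{LL} C. Landim and J. Lee, \emph{Metastability for one-dimensional
parabolic equations with slowly varying drift}, arXiv:2612.20432.

\bibitem{N26} B. Nectoux, \emph{The Eyring--Kramers formula for non-Gibbsian
diffusions in a double-well potential}, arXiv:2612.22087.

\bibitem{Lerche} H. R. Lerche, \emph{Boundary Crossing of Brownian Motion},
Lecture Notes in Statistics 40, Springer, 1986.

\bibitem{BLM} J.-F. Bony, D. Le Peutrec and L. Michel, \emph{Eyring--Kramers law
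for Fokker--Planck type differential operators}, arXiv:2201.01660.

\bibitem{Sieg} D. Siegmund, \emph{The equivalence of absorbing and reflecting
barrier problems for stochastically monotone Markov processes}, Ann. Probab.
\textbf{4} (1976) 914.

\bibitem{DD} M. V. Day and T. A. Darden, \emph{Some regularity results on the
Ventcel--Freidlin quasi-potential function}, Appl. Math. Optim. \textbf{13}
(1985) 259.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of
Dynamical Systems}, 2nd ed., Springer, 1998.

\bibitem{Fen} N. Fenichel, \emph{Geometric singular perturbation theory for
ordinary differential equations}, J. Differential Equations \textbf{31} (1979)
53.

\end{thebibliography}

\end{document}
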